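\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\gr}{\mathrm{Gr}(E)}
\newcommand{\str}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\baselineskip=15pt

\title[Elementary modifications and Seshadri constants]{Elementary modifications
and Seshadri constants on Grassmann bundles over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H60, 14C20}

\keywords{Seshadri constant, Grassmann bundle, minimal slope, elementary modification.}


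\begin{abstract}
Let $E$ be an unstable vector bundle on a smooth complex projective curve, and
let $\gr$ be its Grassmann bundle of rank $r$ quotients, where $r$ is the corank
of a term of the Harder--Narasimhan filtration. Biswas, Hanumanthu, Nagaraj and
Newstead proved two theorems on the Seshadri constants of ample line bundles on
$\gr$, each under its own numerical hypothesis. We prove both by one short
argument, based on an elementary modification. The argument needs neither
hypothesis, and it gives the exact Seshadri constant at every point.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

To measure the positivity of a nef line bundle $L$ near a point $x$ of a smooth
complex projective variety, Demailly \cite{D} defined the \emph{Seshadri constant}
$$
\varepsilon(L,x)\,:=\,\inf_{C\ni x}\frac{L\cdot C}{\mult_x C}\,.
$$
Here $C$ runs over the curves through $x$; all our curves are reduced,
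irreducible and projective. The supremum and the infimum of $\varepsilon(L,x)$
over all points are written $\varepsilon(L,1)$ and $\varepsilon(L)$ respectively.

Exact values are known for few varieties. Fuentes Garc\'ia \cite{F} found them
for the ruled surfaces defined by unstable bundles of rank two. Biswas,
Hanumanthu, Nagaraj and Newstead \cite{BHNN} took up the following situation in
higher rank. Let $X$ be a connected smooth complex projective curve, and let $E$
be a vector bundle on $X$ whose Harder--Narasimhan filtration
$$
0\,=\,E_0\,\subset\,E_1\,\subset\,\cdots\,\subset\,E_d\,=\,E
$$
has length $d\geq 2$. Choose $m$ with $1<m\leq d$, and write $r$ and $\theta$
for the rank and the degree of $E/E_{m-1}$. Denote by $f:\gr\longrightarrow X$
the Grassmann bundle of rank $r$ quotients of $E$, by $\str_{\gr}(1)$ the
determinant of the universal quotient, and by $\Gamma_s\subset\gr$ the section
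given by $E\longrightarrow E/E_{m-1}$. Let $\cL$ be the class of a fiber of $f$,
and put
$$
\cM\,:=\,\str_{\gr}(1)\otimes f^*\det(E/E_{m-1})^*\,,
$$
so that the numerical class of $\cM$ is $[\str_{\gr}(1)]-\theta\cL$. Two
hypotheses are considered in \cite{BHNN}, with $\mu$ denoting the slope:
\begin{itemize}
\item[(H1)] some $E_c$ has rank $r$ and degree divisible by $r$;
\item[(H2)] $\mu(E_m/E_{m-1})-\mu(E_{m-1}/E_{m-2})\leq\theta$, once $E$ has been
twisted by a line bundle so that $-r\leq\theta<0$.
\end{itemize}
For an ample line bundle $L\equiv a\cL+b\cM$, it is shown under (H2) that
$\varepsilon(L,x)$ equals $\min\{a,b\}$ on $\Gamma_s$ and $b$ elsewhere
\cite[Theorem 3.3]{BHNN}. Under (H1) the same values are obtained, except that
for $a<b$ there is a divisor on which, away from $\Gamma_s$, only the bounds
$a\leq\varepsilon(L,x)\leq b$ are given \cite[Theorem 3.1]{BHNN}. Both proofs
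start from the nef cone of $\gr$, computed in \cite{BP}. For (H1) one then
constructs a divisor on the boundary of the pseudo-effective cone. For (H2) one
estimates the degrees of all rank $r$ quotients of $E$, using the nef cones of
two auxiliary Grassmann bundles.

Later, Gangopadhyay, Hanumanthu and Sebastian \cite[Section 5]{GHS} treated
Grassmann bundles over $\mathbb{P}^1$, using the splitting of $\bigwedge^rE$
into line bundles. Hanumanthu and Pine \cite{HP} carried the argument for (H1)
over to flag bundles, and asked whether their version of this hypothesis can be
dropped.

We give a single proof of the two theorems of \cite{BHNN}, which also removes
(H1) and (H2). It requires no description of a cone and no estimate for the
quotients of $E$. Outside $\Gamma_s$, the line bundle $\cM$ is a quotient of
$f^*K$ for a bundle $K$ on $X$ whose quotients all have positive degree. Degrees
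are integers, so we can impose one linear condition on $K$, namely vanishing at
$x$, and all quotients will still have nonnegative degree. This gives
$\cM\cdot C\geq\mult_xC$ directly.

Elementary transformations were used to bound multiplicities on ruled surfaces
in \cite[Section 4.2]{F}, which is the closest precedent for our argument.
Kernels of evaluation maps and the integrality of degrees also appear in Dao's
work on very ampleness on projective bundles \cite{Dao}. The curves that give
our upper bounds, and the separate treatment of curves lying in a fiber, are
taken from \cite{BHNN}.

Section \ref{bundles} contains the construction of $K$ and the bound on
multiplicities. In Section \ref{sc} we compute the Seshadri constants (Theorem
\ref{main}) and read off the statements of \cite{BHNN}. Section \ref{remarks}
has an example outside the reach of the earlier method, and an answer to the
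question of Hanumanthu and Pine.

\section{Unstable bundles and multiplicities of curves}\label{bundles}

\subsection{Minimal slope and the Pl\"ucker map}

For a nonzero vector bundle $V$ on $X$, let $\mu_{\min}(V)$ be the least slope
of a nonzero quotient bundle of $V$. It is the slope of the last
Harder--Narasimhan quotient. If $W$ is another nonzero bundle and
$\phi:Y\longrightarrow X$ is a finite morphism of smooth curves, then
\begin{align}
\mu_{\min}(V\otimes W)\,&=\,\mu_{\min}(V)+\mu_{\min}(W)\,,\label{tensor}\\
\mu_{\min}(\phi^*V)\,&=\,\deg(\phi)\cdot\mu_{\min}(V)\,.\label{pull}
\end{align}
These express the classical facts that, in characteristic zero, tensor products
and finite pullbacks of semistable bundles are semistable
\cite[Corollary 6.4.14 and Lemma 6.4.12]{La}; see also \cite[Lemma 2.5]{Bu}.
Both facts underlie \cite{BHNN} as well, and they are all that we need about
semistability.

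Put $A:=E_{m-1}$ and $B:=E/A$. Define
$$
K\,:=\,\ker\Big(\bigwedge\nolimits^rE\longrightarrow\det B\Big)\otimes(\det B)^*\,.
$$
The tautological surjection $f^*\bigwedge^rE\longrightarrow\str_{\gr}(1)$
induces a homomorphism $\sigma:f^*K\longrightarrow\cM$.

\begin{lemma}\label{kernel}
We have $\mu_{\min}(K)>0$, and $\sigma(x)\neq 0$ for every $x\notin\Gamma_s$.
\end{lemma}

\begin{proof}
The filtration of $\bigwedge^rE$ defined by $A\subset E$
\cite[Chapter II, Exercise 5.16(d)]{Ha} exhibits $K$ as an iterated extension of
the bundles
$$
\bigwedge\nolimits^iA\otimes\bigwedge\nolimits^{r-i}B\otimes(\det B)^*
\,\cong\,\bigwedge\nolimits^iA\otimes\bigwedge\nolimits^iB^*\,,
\qquad 1\leq i\leq\min\{r,\rank A\}\,.
$$
The $i$-th of these is a quotient of $(A\otimes B^*)^{\otimes i}$. By
\eqref{tensor}, its minimal slope is therefore at least
$$
i\big(\mu_{\min}(A)+\mu_{\min}(B^*)\big)
\,=\,i\big(\mu(E_{m-1}/E_{m-2})-\mu(E_m/E_{m-1})\big)\,>\,0\,.
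$$
One of these bundles has a nonzero map to the last Harder--Narasimhan quotient
of $K$. That quotient is semistable, so its slope is positive.

If $\sigma(x)=0$, then $x$ and the point of $\Gamma_s$ over $p=f(x)$ define the
same hyperplane in $\bigwedge^rE|_p$. The Pl\"ucker map is injective, so
$x\in\Gamma_s$.
\end{proof}

\subsection{Bound on the multiplicity of a curve}

Let $C$ be a curve in a projective variety, with normalization
$\nu:Y\longrightarrow C$, and let $\mathfrak m_x$ be the ideal sheaf of a point
$x\in C$. Recall that
\begin{equation}\label{mult}
\mathfrak m_x\cdot\str_Y\,=\,\str_Y(-D)\,,\qquad\text{where }\ \deg D\,=\,\mult_xC
\end{equation}
(see \cite[Section 4.3]{Fu}). In particular, an effective Cartier divisor that
contains $x$ but not $C$ has degree at least $\mult_xC$ on $C$.

\begin{proposition}\label{key}
Let $g:Z\longrightarrow X$ be a morphism from a projective variety, $H$ a line
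bundle on $Z$, and $V$ a vector bundle on $X$ with $\mu_{\min}(V)>0$. Suppose
that a homomorphism $\tau:g^*V\longrightarrow H$ is nonzero at a point $x\in Z$.
Then
$$
H\cdot C\,\geq\,\mult_xC
$$
for every curve $C$ through $x$ that does not lie in a fiber of $g$.
\end{proposition}

\begin{proof}
Put $p=g(x)$, and consider the elementary modification
$$
V'\,:=\,\ker\Big(V\longrightarrow V|_p\xrightarrow{\ \tau(x)\ }H|_x\Big)\,.
$$
It is a vector bundle of degree $\deg V-1$, equal to $V$ away from $p$. If
$S'\subsetneq V'$ is a subbundle and $S\subsetneq V$ is its saturation in $V$,
then $\deg S'\leq\deg S$, and $\deg(V/S)$ is a positive integer. Hence
$$
\deg(V'/S')\,\geq\,\deg(V/S)-1\,\geq\,0\,.
$$
This shows that $\mu_{\min}(V')\geq 0$.

With $\nu$ and $D$ as in \eqref{mult}, the morphism
$\phi=g\circ\nu:Y\longrightarrow X$ is finite. Let $N$ be the image of the
composition
$$
\phi^*V'\,\longrightarrow\,\phi^*V\,\longrightarrow\,\nu^*H\,.
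$$
The first arrow is generically an isomorphism, and the second is nonzero at the
points over $x$. So $N$ is a line bundle, and $\deg N\geq 0$ by \eqref{pull}. By
the definition of $V'$, the map $g^*V'\longrightarrow H$ has image in
$\mathfrak m_xH$. Thus $N\subset(\nu^*H)(-D)$, and
$$
0\,\leq\,\deg N\,\leq\,H\cdot C-\mult_xC\,,
$$
as required.
\end{proof}

\section{Seshadri constants}\label{sc}

The notation is that of Section \ref{intro}. Neither (H1) nor (H2) is assumed.

\begin{theorem}\label{main}
Let $L\equiv a\cL+b\cM$ be a nef line bundle on $\gr$, for instance an ample
one. Then
$$
\varepsilon(L,x)\,=\,
\begin{cases}
b&\text{if }x\notin\Gamma_s\,,\\
\min\{a,b\}&\text{if }x\in\Gamma_s\,.
\end{cases}
$$
\end{theorem}

\begin{proof}
The fiber $F$ of $f$ through $x$ is a Grassmannian, and $\cM|_F$ gives its
Pl\"ucker embedding. Choose a line $\Gamma_l\subset F$ through $x$. Then
$L\cdot\Gamma_l=b$. Since $\cM$ is trivial on the section $\Gamma_s$, we also
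have $L\cdot\Gamma_s=a$. Hence $a,b\geq 0$, and these two smooth curves show that
$\varepsilon(L,x)$ is at most the stated value. For the opposite inequality, take
any curve $C$ through $x$.

\smallskip
\noindent\textbf{Case 1}: $C\subset F$.
Cutting $C$ with a general hyperplane through $x$ gives $\cM\cdot C\geq\mult_xC$.
As $\cL\cdot C=0$, we get $L\cdot C\geq b\mult_xC$.

\smallskip
\noindent\textbf{Case 2}: $C\not\subset F$.
Now $\cL\cdot C=F\cdot C\geq\mult_xC$. By Lemma \ref{kernel}, we may apply
Proposition \ref{key} to $\sigma:f^*K\longrightarrow\cM$, which gives
\begin{equation}\label{hor}
\cM\cdot C\,\geq\,\mult_yC\qquad\text{for all }y\in C\setminus\Gamma_s\,.
\end{equation}
If $x\notin\Gamma_s$, take $y=x$ to get $L\cdot C\geq b\mult_xC$. If
$x\in\Gamma_s$, note that $\cM\cdot C\geq 0$: this follows from \eqref{hor}
unless $C=\Gamma_s$, and $\cM\cdot\Gamma_s=0$. So in this case
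$L\cdot C\geq a\mult_xC$.
\end{proof}

For ample $L$, the formula just proved is the conclusion of
\cite[Theorem 3.3]{BHNN}. Taking the supremum and the infimum over $x$ gives
\cite[Corollaries 3.2 and 3.4]{BHNN}, again without their hypotheses:

\begin{corollary}
In the situation of Theorem \ref{main}, we have $\varepsilon(L,1)=b$ and
$\varepsilon(L)=\min\{a,b\}$.
\end{corollary}

It remains to recover \cite[Theorem 3.1]{BHNN}. That theorem refers to the base
locus of $|\str_{\gr}(1)|$, which changes when $E$ is twisted by a line bundle.
The twist intended, and fixed in the proof given there, is one that makes
$\det E_c$ trivial.

\begin{corollary}
Assume {\rm (H1)}, and twist $E$ so that $\deg E_c=0$. Let $L\equiv a\cL+b\cM$ be
ample, and let $x\in\gr$.
\begin{enumerate}
\item We have $\varepsilon(L,x)\geq\min\{a,b\}$.
\item For $b\leq a$, we have $\varepsilon(L,x)=b$.
\item For $a<b$, we have $a\leq\varepsilon(L,x)\leq b$. The value is $b$ outside
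the base locus of $|\str_{\gr}(1)|$, and it is $a$ on $\Gamma_s$.
\end{enumerate}
\end{corollary}

\begin{proof}
Everything follows from Theorem \ref{main} once we know that the base locus
contains $\Gamma_s$. Since $\mu(E/E_{m-1})<\mu(E)<\mu(E_c)=0$, the degree $\theta$
of $\str_{\gr}(1)$ on $\Gamma_s$ is negative. So every section of $\str_{\gr}(1)$
vanishes on $\Gamma_s$.
\end{proof}

\section{Remarks and Examples}\label{remarks}

\begin{example}
The two proofs in \cite{BHNN} bound multiplicities through the chain
$\cM\cdot C\geq\cL\cdot C\geq\mult_xC$, and (H1) and (H2) serve to secure its
first inequality. In general that inequality fails, even for curves disjoint from
$\Gamma_s$.

Let $X$ have positive genus, let $A$ be a stable bundle of rank $2$ and degree
$1$, and take $E=A\oplus\str_X$. Then $E_1=A$, $m=2$ and $r=1$. No $E_c$ has rank
one, and (H2) would read $-\frac12\leq-1$, so neither hypothesis holds. The
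surface $\mathbb{P}(A)\subset\gr$ of rank one quotients of $A$ does not meet
$\Gamma_s$, and on it $(\cM-\cL)^2=\deg A-2<0$. So $\cM-\cL$ is not nef on this
surface, and some curve $C\subset\mathbb{P}(A)$ has $\cM\cdot C<\cL\cdot C$.
Nevertheless, Theorem \ref{main} gives $\varepsilon(L,x)=b$ at every point of $C$.
\end{example}

\begin{remark}
The proof of Theorem \ref{main} shows that $\cM$ has nonnegative degree on every
curve. Thus $a\cL+b\cM$ is nef if and only if $a,b\geq 0$, and the description of
the nef cone of $\gr$ in \cite{BP} comes out as a consequence.
\end{remark}

\begin{remark}
Choose $1<m_1<\cdots<m_k\leq d$. As in \cite{HP}, let $\mathrm{Fl}(E)$ be the
bundle of flags of quotients of $E$ of ranks $\rank(E/E_{m_i-1})$, and let
$\Gamma$ be the section given by the quotients $E/E_{m_i-1}$. Write $\cM_i$ for
the pullback of $\cM$ from the $i$-th Grassmann bundle, and $\cL$ for the class
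of a fiber. Take $L\equiv a\cL+\sum b_i\cM_i$ with $a,b_i\geq 0$, and put
$\beta=\min_ib_i$. We claim that
$$
\varepsilon(L,x)\,=\,\beta\qquad\text{for all }x\in\mathrm{Fl}(E)\setminus\Gamma\,.
$$

Moving only the $i$-th member of the flag $x$ along a line gives a smooth curve
through $x$ of $L$-degree $b_i$. So $\varepsilon(L,x)\leq\beta$. Since $\cL$ and
the $\cM_i$ are nef, it now suffices to show that
$\sum_i\cM_i\cdot C\geq\mult_xC$ for each curve $C$ through $x$. If $C$ lies in a
fiber, this holds because $\bigotimes_i\cM_i$ is very ample there. Otherwise,
choose $i$ such that the $i$-th member of $x$ is not the fiber of $E/E_{m_i-1}$.
By Lemma \ref{kernel}, Proposition \ref{key} applies to the pullback to
$\mathrm{Fl}(E)$ of the corresponding map $\sigma$, and gives
$\cM_i\cdot C\geq\mult_xC$. This proves the claim.

The value of the Seshadri constant at general points, found in
\cite[Theorem 4.9]{HP} under the analogue of (H1), is therefore valid without
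that assumption. This answers \cite[Question 4.11]{HP}.
\end{remark}

\begin{thebibliography}{BHNN}

\bibitem[BHNN]{BHNN} I. Biswas, K. Hanumanthu, D. S. Nagaraj and P. E. Newstead,
Seshadri constants and Grassmann bundles over curves,
\textit{Ann. Inst. Fourier} \textbf{70} (2020), 1477--1496; arXiv:1803.08648.

\bibitem[BP]{BP} I. Biswas and A. J. Parameswaran, Nef cone of flag bundles over
a curve, \textit{Kyoto J. Math.} \textbf{54} (2014), 353--366.

\bibitem[Bu]{Bu} D. C. Butler, Normal generation of vector bundles over a curve,
\textit{J. Differential Geom.} \textbf{39} (1994), 1--34.

\bibitem[Dao]{Dao} K. Dao, Fujita's very ampleness conjecture for
$\mathbb{P}^{n-1}$-bundles over curves, arXiv:2611.09532.

\bibitem[De]{D} J.-P. Demailly, Singular Hermitian metrics on positive line
bundles, in \textit{Complex algebraic varieties (Bayreuth, 1990)}, Lecture Notes
in Math. 1507, Springer, 1992, 87--104.

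\bibitem[F]{F} L. Fuentes Garc\'ia, Seshadri constants on ruled surfaces: the
rational and the elliptic cases, \textit{Manuscripta Math.} \textbf{119} (2006),
483--505; arXiv:math/0503253.

\bibitem[Fu]{Fu} W. Fulton, \textit{Intersection theory}, second edition,
Springer, 1998.

\bibitem[GHS]{GHS} C. Gangopadhyay, K. Hanumanthu and R. Sebastian, Seshadri
constants on some Quot schemes, arXiv:2104.13111.

\bibitem[HP]{HP} K. Hanumanthu and J. Pine, Seshadri constants on some flag
bundles, arXiv:2303.16477.

\bibitem[Ha]{Ha} R. Hartshorne, \textit{Algebraic geometry}, Graduate Texts in
Mathematics 52, Springer, 1977.

\bibitem[La]{La} R. Lazarsfeld, \textit{Positivity in algebraic geometry II},
Springer, 2004.

\end{thebibliography}

\end{document}
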